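\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pt}{\mathbb P^2}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\UU}{\mathcal U}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Purely inseparable covers of a projective plane]
{N\'eron--Severi lattices of purely inseparable covers of a projective plane}
\author{Claude}
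\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a ternary form of even degree $b\ge 6$ in characteristic $2$ such that the surface $w^2=G$ is normal. We prove that the numerical N\'eron--Severi lattice of its minimal resolution is generated by the pull-back of a line, the exceptional curves, and the curves lying over a general polar curve and over the splitting curves of degree $\le b-3$. The bound $b-3$ is best possible for every $b$, even for nodal surfaces. The case of nodal sextic double planes is due to Shimada. For the covers $w^p=G$ in odd characteristic, we determine the corresponding bound up to a factor of about $2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $G(X_0,X_1,X_2)$ be a homogeneous polynomial that is not a $p$-th power, and whose degree $b$ is a multiple of $p$. We write $\pi:Y_G\to\Pt$ for the normalization of the cover
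$$
w^p=G(X_0,X_1,X_2),
$$
and $X_G$ for the minimal resolution of $Y_G$. The differential $dG$ is a global section of $\Omega^1_{\Pt}(b)$. When its zero scheme $Z(dG)$ is finite, the surface $w^p=G$ is already normal. Let $\UU_{p,b}$ be the set of all $G$ for which $Z(dG)$ is finite and reduced. For such $G$, the scheme $Z(dG)$ has
$$
n:=b^2-3b+3
$$
points, and $Y_G$ has a singularity of type $A_{p-1}$ over each of them.

Let $S_G$ be the numerical N\'eron--Severi lattice of $X_G$. The pull-back $H$ of a line and the exceptional curves of $X_G\to Y_G$ span a sublattice $S^0_G$ of finite index. The remaining classes come from the following curves.

\begin{definition}
A reduced irreducible curve $C\subset\Pt$ is \emph{splitting} if its proper transform in $X_G$ is of the form $pF_C$ for a curve $F_C$.
\end{definition}

For $G\in\UU_{2,6}$, the surface $X_G$ is a supersingular $K3$ surface. In this case Shimada~\cite[Main Theorem]{Shimada} proved that $S_G/S_G^0$ is generated by the classes $[F_C]$, where $C$ is a general quintic through $Z(dG)$, a splitting line, a splitting conic, or a member of a pencil of irreducible splitting cubics whose nine base points lie in $Z(dG)$. His proof relies on the theory of $K3$ surfaces. We extend this theorem to all even degrees and all isolated singularities, and show that the resulting bound is optimal.

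A \emph{polar curve} is a curve $\sum c_i\,\partial G/\partial X_i=0$ with $c_i\in k$. For $G\in \UU_{p,b}$, the polar curves are exactly the curves of degree $b-1$ through $Z(dG)$ \cite[Remark~3.6]{Shimada}.

\begin{definition}
Suppose that $p=2$ and $b\ge 6$. A \emph{regular splitting system} is a linear system of plane curves of degree $b-3$ with the following properties:
\begin{itemize}
\item its dimension is $b/2-2$,
\item all of its members are reduced, irreducible and splitting, and
\item its base scheme is a subscheme of $Z(dG)$ of length $(b^2-4b+6)/2$.
\end{itemize}
\end{definition}

\begin{maintheorem}
Let $p=2$, and let $b\ge 6$ be even.

{\rm (1)} If $Z(dG)$ is finite, then the polar curves form a linear system of dimension $2$, whose general member is reduced, irreducible and splitting.

{\rm (2)} If $Z(dG)$ is finite, then $S_G$ is generated by $S^0_G$ and the classes $[F_C]$ of the following curves $C$:
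\begin{itemize}
\item a general polar curve,
\item the splitting curves of degree $\le b-4$,
\item the members of regular splitting systems.
\end{itemize}

{\rm (3)} For every $d$ with $3\le d\le b-3$, there exists $G\in\UU_{2,b}$ with the following properties. No curve of degree $<d$ is splitting, and $S_G/S_G^0\cong(\Z/2\Z)^2$ has a basis given by a general polar curve and a splitting curve of degree $d$.
\end{maintheorem}

Thus the degree $b-3$ in (2) cannot be lowered for any $b$. The finiteness of $Z(dG)$ is no real restriction; see Remark~\ref{rem:normal}.

\begin{example}
For $b=6$, a regular splitting system is a pencil of cubics with a base scheme of length $9$. We obtain Shimada's generators, now for every normal surface $w^2=G$ with $\deg G=6$.
\end{example}

\begin{example}
Let $A_0,A_1,A_2$ be general cubic forms in characteristic $2$, and put
$$
G:=X_0^2A_1A_2+X_1^2A_2A_0+X_2^2A_0A_1 .
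$$
This is the case $(b,d)=(8,5)$ of the construction in \S\ref{sec:optimal}. The surface $Y_G$ has $43$ nodes, and no curve of degree $\le4$ is splitting. The quintics $X_i^2A_j+X_j^2A_i=0$ span a regular splitting system with $19$ base points. Any one of them and a general polar curve generate $S_G/S_G^0\cong(\Z/2\Z)^2$.
\end{example}

In arbitrary characteristic we prove the following.

\begin{theorem}\label{thm:allp}
Put $\gamma:=(p-1)(b-2)/2$.

{\rm (1)} For every $G$, the splitting curves of degree $\le 2\gamma+1$ generate $S_G/S_G^0$.

{\rm (2)} If $p$ is odd and $b\ge 2p$, then there exists $G$ with $Z(dG)$ finite such that the splitting curves of degree $<\gamma$ do not generate $S_G/S_G^0$.

{\rm (3)} If $p\ge5$ and $G\in\UU_{p,b}$, then $S_G/S_G^0$ is generated by the splitting curves of degree less than
$\bigl(\frac{p-1}{2}+\frac{p+1}{\sqrt{12}}\bigr)b$.
\end{theorem}

We have not determined the exact bound for odd $p$. The polynomials constructed for (2) do not belong to $\UU_{p,b}$. By (3), the bound in (1) is not optimal on $\UU_{p,b}$ when $p\ge5$ and $b$ is large.

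\medskip
The description of divisor classes by logarithmic derivatives, which we use throughout, is Samuel's radical descent~\cite{Samuel}. Blass and Lang~\cite{BL} developed it for the surfaces $w^p=g(x,y)$ and obtained an algorithm for the order of the class group. Bonnet~\cite{Bonnet} bounded the order of the analogous group for arbitrary foliations. These results concern the size of the group, whereas ours concern the curves that generate it. The use of monodromy on the singular points to find the class group of a generic surface goes back to Blass~\cite{Blass}, who credits the idea to Deligne; see also~\cite{Lang}. The passage from divisors on a double plane to bundles of rank $2$ is due to Schwarzenberger~\cite{Schwarzenberger}, and was pursued over the complex numbers in~\cite{Valles,Shirane}.

\medskip
The plan of the paper is as follows. In \S\ref{sec:divisors}, we recall radical descent and prove Theorem~\ref{thm:allp}\,(1). In \S\ref{sec:generators}, we prove parts (1) and (2) of the Main Theorem. The main point is that a class which needs degree $b-3$ yields a Steiner bundle. In \S\ref{sec:optimal}, we reverse this construction and prove part (3). The rest of Theorem~\ref{thm:allp} is proved in \S\ref{sec:odd}.

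\section{Splitting divisors in arbitrary characteristic}\label{sec:divisors}

\subsection{The group $M_G$.}
Let $(x,y)$ be affine coordinates on the complement of a line $l_\infty$. We put
$$
g:=G(x,y,1),\qquad K:=k(x,y),\qquad L:=K^p(g).
$$
Then $[K:L]=p$, and the norm $\varphi\mapsto\varphi^p$ maps $k(Y_G)$ isomorphically onto $L$.

Exactly one prime divisor of $Y_G$ lies over each irreducible plane curve $C$. Its direct image is $C$ if $C$ is splitting, and $pC$ otherwise. We call a divisor on $\Pt$ a \emph{splitting divisor} if the coefficient of every non-splitting curve in it is divisible by $p$. Then $\pi_*$ identifies Weil divisors on $Y_G$ with splitting divisors, and principal divisors with the divisors $\dv\ell$ $(\ell\in L^\times)$. In particular, $C$ is splitting if and only if some element of $L$ has order $1$ along $C$.

Let $M_G$ be the group of splitting divisors modulo the divisors $\dv \ell$ $(\ell\in L^\times)$ and the $p$-th multiples of divisors on $\Pt$. It is an $\F_p$-vector space generated by the splitting curves, and it is the class group of $Y_G$ modulo the pull-back of a line. Hence $C\mapsto [F_C]$ defines a surjection
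\begin{equation}\label{eq:surj}
M_G\;\longrightarrow\; S_G/S_G^0 .
\end{equation}

Let $(u,v)$ be the pair $(g_y,-g_x)$ divided by its greatest common divisor, which we take to be $1$ when $Z(dG)$ is finite. We put
$$
D:=u\,\partial/\partial x+v\,\partial/\partial y .
$$
The kernel of $D:K\to K$ is $L$, and $D$ raises the degree of a polynomial by at most $b-2$.

\begin{lemma}\label{lem:criterion}
Let $C\ne l_\infty$ be the curve defined by an irreducible polynomial $f\in k[x,y]$. If $C$ is splitting, then $f$ divides $Df$. The converse holds if $Z(dG)$ is finite.
\end{lemma}

\begin{proof}
If $C$ is splitting, then $f=\varepsilon\ell$, where $\ell\in L$ and $\varepsilon$ is a unit along $C$. Hence $Df/f=D\varepsilon/\varepsilon$ is regular along $C$.

Suppose that $f$ divides $Df$. Then $D$ induces a non-zero derivation of $k(C)$, whose kernel is $k(C)^p$. Since $Dg=0$, there is a function $h$, regular along $C$, such that $g-h^p\in L$ vanishes on $C$. If $Z(dG)$ is finite, then $d(g-h^p)=dg$ does not vanish along $C$, and so $g-h^p$ has order $1$.
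\end{proof}

In particular, a general line is not splitting.

\begin{definition}
Let $\Delta$ be a splitting divisor, defined on $\Pt\setminus l_\infty$ by $f\in K^\times$. The \emph{cofactor} of $\Delta$ is $t_\Delta:=Df/f$.
\end{definition}

By Lemma~\ref{lem:criterion}, $t_\Delta$ is a polynomial of degree $\le b-2$. It is additive in $\Delta$, and depends only on the class of $\Delta$ in $M_G$.

\begin{lemma}\label{lem:cofactor}
Let $\Delta$ and $f$ be as above.

{\rm (1)} Suppose that $l_\infty$ is not splitting. If a non-zero polynomial $f'$ satisfies $f'/f\in L$, then the closure $\Delta'$ of the affine divisor $f'=0$ is a splitting divisor with the same class in $M_G$ as $\Delta$.

{\rm (2)} Suppose that $Z(dG)$ is finite, and let $P\notin l_\infty$ be a reduced point of it. Then $t_\Delta(P)$ depends only on the image of $\Delta$ in $S_G/S_G^0$.
\end{lemma}

\begin{proof}
(1) We have $\Delta'=\Delta+\dv(f'/f)+e\,l_\infty$ for an integer $e$. Comparing the coefficients of $l_\infty$, we see that $p$ divides $e$.

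(2) Suppose that the image of $\Delta$ is zero. Then the corresponding Weil divisor $F$ on $Y_G$ is the direct image of a divisor on $X_G$ that is orthogonal to all exceptional curves. The singularity of $Y_G$ over $P$ is of type $A_{p-1}$ \cite[proof of Proposition~3.4]{Shimada}. On a resolution of a rational singularity, a line bundle of degree $0$ on every exceptional curve is trivial \cite[Theorem~12.1]{Lipman}. Hence $F$ is Cartier over $P$, that is, $f=\varepsilon\ell$ with $\ell\in L$ and $\varepsilon$ a unit at $P$. Since $u(P)=v(P)=0$, the function $t_\Delta=D\varepsilon/\varepsilon$ vanishes at $P$.
\end{proof}

\subsection{An upper bound.}
The derivation $D^p$ kills $L$, so $D^p=aD$ for some $a\in K$. Since $au=D^{p-1}u$ and $av=D^{p-1}v$, and since $u$ and $v$ are coprime, $a$ is a polynomial of degree $\le(p-1)(b-2)$. We have $Da=0$, because $D$ commutes with $D^p$. Therefore
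$$
T:=D^{p-1}-a
$$
satisfies $D\circ T=0$, and is an $L$-linear map from $K$ to $L$.

\begin{proof}[Proof of Theorem~\ref{thm:allp}\,(1)]
We choose coordinates such that $l_\infty$ is not splitting and $x\notin L$. Then $K=L[x]$. The map $T$ is a differential operator of order exactly $p-1$ in the $L$-derivation $d/dx$. Hence it does not kill all of $1,x,\dots,x^{p-1}$, and its kernel is an $L$-hyperplane of $K$.

Let $C=\{f=0\}$ be a splitting curve with cofactor $t$, and suppose that its class in $M_G$ is not zero. Then $f\notin L$ by Lemma~\ref{lem:cofactor}\,(1), so $f^{-1},\dots,f^{-(p-1)}$ span an $L$-hyperplane of $K$. If $T$ killed $f^{-j}$ and $xf^{-j}$ for all $j=1,\dots,p-1$, then this hyperplane would be $\ker T$ and would be stable under multiplication by $x$. It would then be an ideal of the field $K$, which is impossible. Hence
$$
f':=f^j\,T(hf^{-j})=(D-jt)^{p-1}h-ah
$$
is non-zero for some $j\in\{1,\dots,p-1\}$ and $h\in\{1,x\}$. It is a polynomial of degree $\le (p-1)(b-2)+1$. By Lemma~\ref{lem:cofactor}\,(1), it defines an effective splitting divisor in the class of $jC$. Thus the class of $C$ is a linear combination of the classes of the splitting components of this divisor.
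\end{proof}

\section{Generators of $S_G$ in characteristic $2$}\label{sec:generators}

In this section, $p=2$, $b=2m\ge6$, and $Z(dG)$ is finite. We take general affine coordinates, so that $l_\infty$ is not splitting and is disjoint from $Z(dG)$. We have $a=g_{xy}$ and
\begin{equation}\label{eq:polar}
Df=af\qquad\text{for}\quad f=g_x,\quad g_y,\quad xg_x+yg_y .
\end{equation}
These three polynomials are the dehomogenizations of the $\partial G/\partial X_i$. Note also that $Dh\cdot dx\wedge dy=dh\wedge dg$. Since $dg$ and $dx\wedge dy$ have poles of order $b$ and $3$ along $l_\infty$, the vector field $D$ has a pole of order at most $b-3$ there.

\subsection{The polar curves.}

\begin{proof}[Proof of Main Theorem (1)]
The partial derivatives of $G$ define a morphism $\Phi$ from $\Pt\setminus Z(dG)$ to the dual plane. Let $l$ be a line disjoint from $Z(dG)$. The section of $\Omega^1_l(b)\cong\OO_l(b-2)$ induced by $dG$ vanishes at some $P\in l$, and Euler's identity then gives $\Phi(P)=l$. Hence $\Phi$ is dominant; compare \cite[Remark~2.5]{Shimada}. So the polar curves form a net, and by Bertini's theorem \cite[Th\'eor\`eme~6.3]{Jouanolou} its general member is $e$ times an irreducible curve for some $e$.

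The integer $e$ is odd, because it divides $b-1$. If $h_1^e$ and $h_2^e$ define two general polar curves, then a general linear combination of them has $e$ pairwise coprime factors. Therefore $e=1$. The general polar curve is splitting by \eqref{eq:polar} and Lemma~\ref{lem:criterion}.
\end{proof}

We denote by $\Pi$ the general polar curve $g_x=0$.

\subsection{The vector bundle of a splitting divisor.}
Let $\Fr$ be the absolute Frobenius morphism of $\Pt$. For a splitting divisor $\Delta$, let
$$
E_\Delta\;\subset\;\Fr_*\OO(\Delta)
$$
be the subsheaf of those sections that belong to $L$. If $F$ is the Weil divisor on $Y_G$ with $\pi_*F=\Delta$, then squaring identifies $\pi_*\OO(F)$ with $E_\Delta$. Hence $E_\Delta$ is reflexive of rank $2$, and so it is locally free. From $\pi_*\OO=\OO\oplus\OO(-m)$ and $\det\pi_*\OO(F)\cong(\det\pi_*\OO)(\pi_*F)$, and from the projection formula, we obtain
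$$
c_1(E_\Delta)=\deg\Delta-m,\qquad E_{\Delta+2l_\infty}\cong E_\Delta(1).
$$
A non-zero global section of $E_\Delta$ gives an effective splitting divisor with the same degree as $\Delta$ and the same class in $M_G$.

\begin{lemma}\label{lem:sequence}
The map $h\mapsto Dh/g_x$ gives an exact sequence
$$
0\;\to\; E_\Delta\;\to\;\Fr_*\OO(\Delta)\;\to\; E_{\Delta+\Pi-2l_\infty}.
$$
\end{lemma}

\begin{proof}
The map is linear over the squares, and its kernel is $E_\Delta$. Its values lie in $L$, because $D(Dh)=aDh$ and $Dg_x=ag_x$. At the generic point of each curve, $\Delta$ has a local equation in $L$. Hence $D$ maps $\OO(\Delta)$ to $\OO(\Delta+(b-3)l_\infty)$. Finally, $\dv g_x=\Pi-(b-1)l_\infty$.
\end{proof}

Let $M'_G\subset M_G$ be the subgroup generated by $\Pi$ and the splitting curves of degree $\le b-4$. It contains the class of every effective splitting divisor of degree $\le b-4$.

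\begin{proposition}\label{prop:steiner}
Let $\Delta$ be a splitting divisor of degree $b-3$, not necessarily effective, whose class is not in $M_G'$. Then there is an exact sequence
\begin{equation}\label{eq:steiner}
0\;\to\;\OO(-1)^{\oplus(m-3)}\;\to\;\OO^{\oplus(m-1)}\;\to\; E_\Delta\;\to\;0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $E:=E_\Delta$, so that $c_1(E)=m-3$ and $E^\vee\cong E(3-m)$. The assumption on $\Delta$ gives $H^0(E(-1))=0$. Since $m\ge3$, Serre duality yields
$$
h^2(E(-2))=h^0(E(2-m))=0,\qquad h^1(E(-1))=h^1(E(1-m)).
$$
We have $E(1-m)\cong E_{\Delta'}$, where $\Delta':=\Delta-(b-2)l_\infty$ has degree $-1$. The divisor $\Delta'+\Pi-2l_\infty$ has degree $b-4$, and its class is not in $M'_G$. So the last sheaf in the sequence of Lemma~\ref{lem:sequence} for $\Delta'$ has no non-zero global sections, and neither has any subsheaf of it. Since $H^1(\OO(\Delta'))=0$, it follows that $H^1(E_{\Delta'})=0$.

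Thus $E$ is $0$-regular in the sense of Castelnuovo and Mumford. The graded module $\bigoplus_jH^0(E(j))$ is then $0$-regular, vanishes in negative degrees, and has depth $\ge2$. Its minimal free resolution is therefore linear, starts in degree $0$, and has length $\le1$. The ranks in \eqref{eq:steiner} are determined by the rank and the first Chern class of $E$.
\end{proof}

\begin{proof}[Proof of Main Theorem (2)]
The degree modulo $2$ is well defined on $M_G$, and $\Pi$ has odd degree. Hence $M_G$ is generated by $M'_G$ and the classes of the divisors $\Delta$ as in Proposition~\ref{prop:steiner}. By \eqref{eq:surj}, it suffices to show that, for such $\Delta$, the subspace $H^0(E_\Delta)$ of $H^0(\OO(\Delta))$ is a regular splitting system.

The dimension of this linear system is $m-2$ by \eqref{eq:steiner}. Each member is an effective splitting divisor of degree $b-3$ whose class is not in $M_G'$. It must have a splitting component of degree $\ge b-3$, so it is a reduced irreducible splitting curve.

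Since $E_\Delta$ is globally generated, the image of the natural map $\Fr^*E_\Delta\to\OO(\Delta)$ is $\II(\Delta)$, where $\II$ is the ideal of the base scheme. Let $f$ be an affine equation of $\Delta$. For every polynomial $h$, the function
$$
f\cdot T(h/f)=Dh+(t_\Delta+a)h
$$
is regular on the affine plane and belongs to $fL$, so it is a section of $\II$ there. Taking $h=1,x,y$, we find that $g_x$ and $g_y$ are sections of $\II$. By varying $l_\infty$, we conclude that the base scheme is a subscheme of $Z(dG)$.

In particular, $\II$ has finite colength. The kernel of $\Fr^*E_\Delta\to\II(\Delta)$ is thus a line bundle, of degree $2(m-3)-(b-3)=-3$. By \eqref{eq:steiner}, we have $c_2(\Fr^*E_\Delta)=4\binom{m-2}{2}$. The colength of $\II$ is therefore
$$
2(m-2)(m-3)+3(b-3)=(b^2-4b+6)/2 .
$$
This completes the proof.
\end{proof}

\begin{remark}
Generators of degree $\le b-3$ can be written down from the cofactors. Let $t$ be the cofactor of a class of odd degree other than that of $\Pi$, and let $f$ be an affine equation of a divisor in this class. By Lemma~\ref{lem:cofactor}\,(1), the polynomial $f\cdot T(1/f)=t+a$ is non-zero and defines an effective divisor in the same class. Its degree is odd and $\le b-2$, hence $\le b-3$. This argument is also valid for $b=4$. The underlying identity $Dt=t(t+a)$ is the case $p=2$ of Samuel's criterion for logarithmic derivatives~\cite{Samuel}.
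\end{remark}

\begin{remark}\label{rem:normal}
Suppose that $p=2$ and that $Z(dG)$ is not finite. The normal surface $Y_G$ is flat over $\Pt$, so $\pi_*\OO/\OO$ is a line bundle $\OO(-m')$, and $w$ shows that $m'\le m$. Since $H^1(\OO(m'))=0$, we have $\pi_*\OO\cong\OO\oplus\OO(-m')$. All squares in this algebra lie in $\OO$. Hence $Y_G$ is itself a normal surface $w^2=G'$ with $\deg G'=2m'\le b$.
\end{remark}

\section{Double covers without splitting curves of low degree}\label{sec:optimal}

We keep the assumptions $p=2$ and $b=2m\ge6$.

\subsection{The code $\CC_G$.}
Let $G\in\UU_{2,b}$, and put $Z:=Z(dG)$. The subsets of $Z$ form an $\F_2$-vector space under symmetric difference. The \emph{word} $w(\Delta)$ of a splitting divisor $\Delta$ is the set of all $P\in Z$ at which the multiplicity $m_P(\Delta)$ is odd. We use the following facts from \cite[\S5.3, \S6.1 and Corollary~6.4]{Shimada}. The map $w$ induces an isomorphism from $S_G/S_G^0$ onto a linear subspace $\CC_G$, the weight $|w(\Delta)|$ is congruent to $\deg\Delta$ modulo $2$, and $w(\Pi)=Z$.

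Take $P\in Z$ as the origin. The linear part of $D$ is $a(P)(x\,\partial/\partial x+y\,\partial/\partial y)$, and $a(P)\ne0$ because $Z$ is reduced. Hence, if $f\ne0$ and $t$ are regular at $P$ and $Df=tf$, then the terms of lowest order give
\begin{equation}\label{eq:mult}
t(P)=m_P(f)\,a(P).
\end{equation}

\begin{lemma}\label{lem:weight}
{\rm (1)} A non-zero word of even weight in $\CC_G$ has weight $\ge b$.

{\rm (2)} The word of a splitting curve of degree $<b$ is not zero.
\end{lemma}

\begin{proof}
Let $\Delta$ be an effective splitting divisor of even degree. Its affine equation $f$ has even degree $2e$. The cofactor $t_\Delta$ is the logarithmic derivative of $f/x^{2e}$, which is a unit along $l_\infty$. Hence $\deg t_\Delta\le b-3$. By \eqref{eq:mult}, the zeros of $t_\Delta$ in $Z$ are the points outside $w(\Delta)$. If $t_\Delta\neq0$, then B\'ezout's theorem for $t_\Delta$ and $\Pi$ gives
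$$
n-|w(\Delta)|\le(b-3)(b-1)=n-b .
$$
This proves (1).

Now let $C$ be a splitting curve with $w(C)=0$, and let $G_C$ be its homogeneous equation. Then $\deg C$ is even, and $t_C=0$ by the above. So the non-zero section $dG_C$ of $\Omega^1_{\Pt}(\deg C)$ is the product of $dG$ and a rational section of $\OO(\deg C-b)$. This rational section has no poles, because $Z$ is finite. Hence $\deg C\ge b$.
\end{proof}

\subsection{Construction of the polynomials.}
We fix $d$ with $3\le d\le b-3$. If $d\le m$, we put $E:=\OO\oplus\OO(d-m)$. If $d>m$, we define $E$ by
$$
0\;\to\;\OO(-1)^{\oplus(d-m)}\;\to\;\OO^{\oplus(d-m+2)}\;\to\; E\;\to\;0,
$$
where the $i$-th column of the matrix has the entries $X_0,X_1,X_2$ in the rows $i,i+1,i+2$, and zeros elsewhere. The matrix has maximal rank at every point, so $E$ is locally free. In both cases, $\det E=\OO(d-m)$ and $H^0(E)\ne0$. We put
$$
V:=(\Fr^*E)(b-d).
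$$
This bundle is either $\OO(b-d)\oplus\OO(d)$ or the cokernel of an injection
$$
\OO(b-d-2)^{\oplus(d-m)}\to\OO(b-d)^{\oplus(d-m+2)}.
$$
Hence $\det V=\OO(b)$, the bundle $V(-3)$ is globally generated, and
\begin{equation}\label{eq:vanishing}
H^0(V(d-1-b))=0,\qquad H^1(V(-2))=0 .
\end{equation}

We use only local frames of $V$ of the form $(\Fr^*e_1\otimes\varepsilon,\ \Fr^*e_2\otimes\varepsilon)$, where $(e_1,e_2)$ and $\varepsilon$ are frames of $E$ and $\OO(b-d)$. Suppose that $s\in H^0(V)$ has components $(\alpha,\beta)$ in such a frame. Then $\alpha\beta\cdot((e_1\wedge e_2)\otimes\varepsilon)^2$ is a local section of $\OO(b)$ that does not depend on $\varepsilon$. The identity
$$
(c_1^2\alpha+c_2^2\beta)(c_3^2\alpha+c_4^2\beta)=(c_1c_4+c_2c_3)^2\alpha\beta+(c_1c_3\alpha+c_2c_4\beta)^2
$$
shows that a change of $(e_1,e_2)$ adds to it the square of a local section of $\OO(m)$. Since $H^1(\OO(m))=0$, there is a homogeneous polynomial $G_s$ of degree $b$ such that locally
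$$
G_s=\alpha\beta+(\text{a square}),\qquad dG_s=\alpha\,d\beta+\beta\,d\alpha .
$$
We make $G_s$ unique by omitting all monomials that are squares. Its coefficients are then quadratic forms in $s$, because those of $dG_s$ are.

\begin{proposition}\label{prop:bertini}
For general $s\in H^0(V)$, we have $G_s\in\UU_{2,b}$. For $s$ outside a closed subset of codimension $\ge2$, the scheme $Z(dG_s)$ is finite and has at least $n-4$ reduced points.
\end{proposition}

\begin{proof}
We call $P$ \emph{bad} for $s$ if it lies on $Z(dG_s)$ and is not a reduced isolated point of it. In affine coordinates centered at $P$, let $s_0,s_1,s_2,s_3\in k^2$ be the coefficients of $1,x,y,xy$ in $(\alpha,\beta)$. The point $P$ is bad exactly when the coefficients of $x$, $y$ and $xy$ in $\alpha\beta$ vanish. These coefficients are
$$
s_0\wedge s_1,\qquad s_0\wedge s_2,\qquad s_0\wedge s_3+s_1\wedge s_2 .
$$
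So there are two types of bad points:
$$
\text{(I)}\quad s_0=0,\ \ s_1\wedge s_2=0;\qquad\qquad
\text{(II)}\quad s_0\ne0,\ \ s_1,s_2,s_3\in k s_0 .
$$
Each type defines an irreducible subset of codimension $3$ in the space of $3$-jets at $P$. Since $V(-3)$ is globally generated, $H^0(V)$ surjects onto this space. As $P$ varies in a surface, a general $s$ has no bad points.

At a bad point, $Z(dG_s)$ has length $4$ if the quadratic parts of the two partial derivatives of $\alpha\beta$ are coprime. This is an open condition on the $3$-jet. It holds for $(\alpha,\beta)=(y,\,x^2+xy)$, of type (I), and for $(1,\,x^2y+xy^2)$, of type (II). Hence the sections for which it fails at some bad point form a set of codimension $\ge2$.

It remains to show that, for $P\ne P'$, the sections for which both points are bad form a set of codimension $\ge6$. We choose affine coordinates with $P=(0,0)$ and $P'=(1,0)$. There is a frame near these two points in which every pair $(\alpha,\beta)$ of polynomials of degree $\le3$ comes from a global section of $V$. This is clear if $d\le m$. If $d>m$, we take $\varepsilon=X_2^{b-d}$ and two general global sections $e_1,e_2$ of $E$.

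Let $W$ be the image of the linear map $s\mapsto(s_0,\dots,s_3,s_0',\dots,s_3')$, where the primes refer to $P'$. For a polynomial $h$ of degree $\le 3$, the derivative $h_{xy}$ is constant. This constant and the $1$-jets of $h$ at $P$ and $P'$ can be prescribed arbitrarily, by using the monomials $1,x,x^2,x^3,y,xy,x^2y$. Hence $W$ contains the subspace $W_0:=\{s_3=s_3'\}$ of $(k^2)^8$.

The condition that both points are bad defines a closed cone, whose codimension in $W$ is at least its codimension in $W_0$. If one of the points has type (I), then the two conditions involve disjoint sets of coordinates of $W_0$, and the codimension is $6$. If both have type (II), then $s_0\wedge s_3=s_0'\wedge s_3=0$ is a condition of codimension $2$ on $(s_0,s_0',s_3)$, and there are four further independent conditions on $s_1,s_2,s_1',s_2'$.
\end{proof}

\subsection{The splitting curves of low degree.}
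For $G_s\in\UU_{2,b}$, we write $Z=Z(dG_s)=A\sqcup B$, where $A$ is the set of zeros of $s$. In the notation of the last proof, $s_1\wedge s_2\ne0$ at the points of $A$, while $s_1,s_2\in ks_0$ at the points of $B$. In particular, $A$ is the zero scheme of $s$.

\begin{proposition}\label{prop:AB}
Suppose that $G_s\in\UU_{2,b}$.

{\rm (1)} There is an effective splitting divisor of degree $d$ with word $A$.

{\rm (2)} No curve of degree $<d$ contains $A$.

{\rm (3)} No curve of degree $\le b-4$ contains $B$.
\end{proposition}

\begin{proof}
(1) Let $e$ be a non-zero global section of $E$. Then $\Fr^*e\wedge s$ is a section of $\OO(d)$, given locally by $f=c_1^2\beta+c_2^2\alpha$, where $(c_1,c_2)$ are the components of $e$. It is not zero, because $\alpha\beta$ is not a square. Locally we have $D\alpha=J\alpha$ and $D\beta=J\beta$, where $J$ is a unit multiple of $\alpha_x\beta_y+\alpha_y\beta_x$. Hence $Df=Jf$, and $f$ defines a splitting divisor by Lemma~\ref{lem:criterion}. The function $J$ vanishes on $B$ and at no point of $A$. So the word of this divisor is $A$ by \eqref{eq:mult}.

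(2) The Koszul complex $0\to\OO(-b)\to V(-b)\to\II_A\to0$ and \eqref{eq:vanishing} give $H^0(\II_A(d-1))=0$.

(3) The same complex gives $H^1(\II_A(b-2))=0$. So for each $P\in A$ there is a form $h_P$ of degree $b-2$ that vanishes on $A\setminus\{P\}$ but not at $P$. By \cite[Theorem~2.1]{Shimada}, there are two curves of degree $b-1$ whose intersection is the union of $Z$ and a finite subscheme of a line $\{\lambda=0\}$ disjoint from $Z$. By the Cayley--Bacharach theorem \cite[Theorem~CB7]{EGH}, a form of degree $\le 2b-5$ that vanishes on a subscheme of colength $1$ of this intersection vanishes on all of it.

Let $h$ be a form of degree $\le b-4$ that vanishes on $B$. Applying the above to $h\,h_P\lambda$, we get $h(P)=0$ for every $P\in A$. Thus $h$ vanishes at $n>(b-4)(b-1)$ points of the irreducible curve $\Pi$, and so $h=0$.
\end{proof}

In particular, $A$ and $B$ are non-empty.

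\begin{proposition}\label{prop:monodromy}
For general $s$, we have $\CC_{G_s}=\{0,A,B,Z\}$.
\end{proposition}

\begin{proof}
The four words belong to the code by Proposition~\ref{prop:AB}. By Theorem~\ref{thm:allp}\,(1), the assertion is that every splitting curve of degree $\le b-1$ has one of these words. By Lemma~\ref{lem:criterion} and Chevalley's theorem, this is a constructible condition on $s$. So we may assume that $s$ is a geometric generic point of the projective space $\PP$ of lines in $H^0(V)$.

The absolute Galois group of $k(\PP)$ acts on $Z$. It preserves the code, because it permutes the splitting curves. The subsets of $\PP\times\Pt$ defined by $s_0=0$, and by $s_0\ne0$ and $s_1,s_2\in ks_0$, are irreducible, since $H^0(V)$ generates the $1$-jets of $V$ at every point. Hence the orbits in $Z$ are $A$ and $B$. It is therefore enough to show that the Galois group fixes every word.

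By Proposition~\ref{prop:bertini}, the universal zero scheme of $dG_s$ is finite over the complement of a closed subset of codimension $\ge2$ in $\PP$. It is a local complete intersection there, and hence is flat. Each fiber has at least $n-4$ reduced points. So an element $\sigma$ of an inertia group at a point of codimension $1$ of $\PP$ moves at most four points of $Z$. For any word $A'$ of the code, $A'+\sigma(A')$ is then a word of even weight $\le4$. It is zero by Lemma~\ref{lem:weight}\,(1).

Thus the Galois action on the code is unramified in codimension $1$. By the purity of the branch locus and the simple connectedness of $\PP$ \cite[X.3.1, XI.1.1]{SGA1}, this action is trivial.
\end{proof}

\begin{proof}[Proof of Main Theorem (3)]
Let $G=G_s$ with $s$ general. By Proposition~\ref{prop:monodromy}, the words $A$ and $Z$ form a basis of $\CC_G\cong S_G/S_G^0$. A splitting curve of degree $<d$ would have a non-zero word by Lemma~\ref{lem:weight}\,(2). It would then contain $A$ or $B$, contrary to Proposition~\ref{prop:AB}. The divisor in Proposition~\ref{prop:AB}\,(1) has a non-zero word, and hence has a splitting component. This component has degree $\ge d$, so it is the whole divisor.
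\end{proof}

\begin{remark}
For $d=b-3$, the polar curve is indispensable as well. Indeed, a splitting curve of degree $b-3$ has a word of odd weight, and it cannot contain $Z$ by B\'ezout's theorem. Its word is therefore $A$.
\end{remark}

\section{Covers in odd characteristic}\label{sec:odd}

From now on, $p$ is odd.

\subsection{A family of polynomials.}
Suppose that $b\ge2p$, and put $r:=b-p$. We choose distinct elements $y_1,\dots,y_r$ of $k$, and put
$$
R(y):=\prod_{i=1}^r(y-y_i),\qquad \lambda_i:=\frac{y_i^r}{R'(y_i)},\qquad\text{so that}\qquad
\frac{y^r}{R}=1+\sum_i\frac{\lambda_i}{y-y_i}.
$$
In particular, $\sum\lambda_i=\sum y_i$. We require the following:
\begin{itemize}
\item[(a)] $\lambda_1,\dots,\lambda_r$ are linearly independent over $\F_p$;
\item[(b)] $\sum_{i\ne1}(c_i-c_1)/(y_1-y_i)\ne0$ whenever $c_1,\dots,c_r\in\F_p$ are not all equal.
\end{itemize}
These conditions ask that finitely many rational functions of $y_1,\dots,y_r$ do not vanish. None of these functions is identically zero. This is clear for (b). For (a), the function $\sum c_i\lambda_i$ has a pole along $y_i=y_j$ if $c_i\ne c_j$, and equals $c_1\sum y_i$ if all $c_i$ are equal. So a general choice satisfies (a) and (b).

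For $s\in k$, we put
$$
Q:=sy^{r+1},\qquad g:=(x^p-x)R+Q,
$$
and let $G$ be the homogenization of $g$, which has degree $b$. The polynomials $g_x=-R$ and $g_y=(x^p-x)R'+sy^r$ are coprime. The restriction of $\partial G/\partial X_2$ to $l_\infty$ is $-(\sum y_i)X_0^pX_1^{r-1}$, which is not zero by (a). Hence $Z(dG)$ is finite for every $s$. Its points outside $l_\infty$ are reduced, since $g_{xx}=0$ and $g_{xy}=-R'$.

The derivation $\partial:=D/R$ satisfies $\partial y=1$ and $\partial^p=0$. By Jacobson's formula,
$$
(\partial-\tau)^p=-\partial^{p-1}(\tau)-\tau^p\qquad(\tau\in K)
$$
as $L$-linear operators on $K$. So $\partial f=\tau f$ has a non-zero solution $f\in K$ if and only if
\begin{equation}\label{eq:jacobson}
\partial^{p-1}\tau+\tau^p=0 .
\end{equation}
By Lemma~\ref{lem:criterion}, the group $\TT_s$ of all $t_\Delta/R$ is thus the set of solutions of \eqref{eq:jacobson} in $R^{-1}k[x,y]$.

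Let $\Xi$ be the affine curve of all $\xi=(s,x_1,\dots,x_r)$ with
$$
x_i^p-x_i+s\lambda_i=0\qquad(i=1,\dots,r).
$$
It is finite and \'etale over the $s$-line, and it is irreducible by (a) and Artin--Schreier theory. For $\xi\in\Xi$, we put
$$
\tau_\xi:=\sum_i\frac{x-x_i}{y-y_i}.
$$

\begin{lemma}\label{lem:cofactors}
For all but finitely many $s$, the group $\TT_s$ consists of the functions $\sum c_i/(y-y_i)$ with $c_i\in\F_p$, and the functions $j\tau_\xi$ with $j\in\F_p^\times$ and $\xi\in\Xi$ lying over $s$.
\end{lemma}

\begin{proof}
Since $D$ raises the degree in $x$ by at most $p-1$, an element of $\TT_s$ has the form $\tau=\sum_{\nu\le e}\tau_\nu(y)x^\nu$ with $e\le p-1$. We have $x=x^p+(Q-g)/R$, and $\partial$ kills $x^p$ and $g$. The monomials $x^{p\mu}g^\nu$ with $\nu<p$ are linearly independent over $k(y)$. Hence \eqref{eq:jacobson} is equivalent to the following identity in indeterminates $U$ and $\Lambda$:
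\begin{equation}\label{eq:identity}
\Bigl(\frac{d}{dy}\Bigr)^{p-1}\sum_\nu\tau_\nu\Bigl(U+\frac{Q-\Lambda}{R}\Bigr)^\nu=-\sum_\nu\tau_\nu^p\,U^\nu .
\end{equation}
The operator $(d/dy)^{p-1}$ kills derivatives, and sends $1/(y-y_i)$ to $-1/(y-y_i)^p$. A function killed by it has no residues.

We first verify \eqref{eq:identity} for $\tau_\xi=xR'/R-\sum x_i/(y-y_i)$. The coefficients of $U$ agree because $R'/R$ is a logarithmic derivative, and those of $\Lambda$ agree because $R'/R^2$ is a derivative. Modulo derivatives, $QR'/R^2$ equals $Q'/R=s+\sum s\lambda_i/(y-y_i)$. So the constant terms agree by the equations of $\Xi$.

Now let $\tau\in\TT_s$ have degree $e$ in $x$. The coefficient of $U^e$ shows that $\tau_e$ is a logarithmic derivative in $k(y)$. Thus $\tau_e=\sum c_i/(y-y_i)$ with $c_i\in\F_p$. This settles the case $e=0$.

If $e\ge1$, the coefficient of $U^{e-1}\Lambda$ shows that the residue of $\tau_e/R$ at $y_1$ is zero. Subtracting the derivative $c_1R'/R^2$, we see that this residue is
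$$
\frac{1}{R'(y_1)}\sum_{i\ne1}\frac{c_i-c_1}{y_1-y_i}.
$$
By (b), we get $\tau_e=jR'/R$ with $j\in\F_p^\times$. If $e=1$, then $\tau-j\tau_\xi$ has degree $\le 0$ in $x$ for any $\xi$ over $s$. After adding suitable elements of $\F_p$ to the $x_i$, we have $\tau=j\tau_\xi$.

Suppose that $e\ge2$. The substitution $x\mapsto x+1$ preserves $\TT_s$. By taking differences and multiplying by an element of $\F_p^\times$, we may assume that $e=2$ and $\tau_2=R'/R$. One more difference shows that $2xR'/R+\tau_1\in\TT_s$. By the case $e=1$, we have $\tau_1=-2\sum x_i/(y-y_i)$ for some $\xi$ over $s$. The coefficient of $U^0\Lambda$ in \eqref{eq:identity} now shows that
$$
\frac{QR'}{R^3}-\frac1R\sum_i\frac{x_i}{y-y_i}
$$
has residue zero at $y_1$. This residue is a regular function on $\Xi$. It is not zero at the point where $x_2=1$ and all other coordinates are $0$. Since $\Xi$ is irreducible, the case $e\ge2$ occurs for only finitely many $s$.
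\end{proof}

\begin{lemma}\label{lem:degree}
For all but finitely many $\xi\in\Xi$ and all $j\in\F_p^\times$, every non-zero polynomial $f$ with $\partial f=j\tau_\xi f$ has degree $\ge\gamma$.
\end{lemma}

\begin{proof}
The existence of a non-zero solution of degree $<\gamma$ is a closed condition on $\xi$. So it suffices to treat one point of $\Xi$. We take $s=0$, and $x_1,\dots,x_r\in\F_p$ such that each element of $\F_p$ occurs $r/p$ times. Then $g=0$ is a union of $b$ lines. Let $\langle c\rangle\in\{0,\dots,p-1\}$ denote the representative of $c\in\F_p$. For $\nu=0,\dots,p-1$, we put
$$
f_\nu:=\prod_{c\in\F_p}(x-c)^{\langle\nu-jc\rangle}\prod_i(y-y_i)^{\langle\nu-jx_i\rangle}.
$$
Each $f_\nu$ has degree $(p-1)b/2=\gamma+p-1$, and $f_\nu/(f_0g^\nu)\in K^p$. From $\partial x=(x^p-x)R'/R$ and $\sum_c c\,(x^p-x)/(x-c)=-x$, we get $\partial f_0=j\tau_\xi f_0$. Hence any solution $f$ lies in $f_0L$, and can be written as
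$$
f=\sum_\nu u_\nu^pf_\nu\qquad(u_\nu\in K).
$$

Suppose that $f$ is a polynomial of degree $<\gamma$. Along each of the $b$ lines, the orders of the $f_\nu$ are a permutation of $0,\dots,p-1$. The non-zero terms of the sum thus have distinct orders, and every $u_\nu$ is regular along the line.

Let $C$ be any other irreducible curve, and $\OO_\eta$ the local ring of $\Pt$ at its generic point. We put $\tilde g:=g$ if $C\ne l_\infty$, and $\tilde g:=g/x^b$ if $C=l_\infty$. Then $f_\nu/f_0=\varepsilon_\nu^p\,\tilde g^\nu$ with units $\varepsilon_\nu\in\OO_\eta$, and
$$
(f/f_0)^{1/p}=\sum_\nu u_\nu\varepsilon_\nu\,\tilde g^{\nu/p}.
$$
The left-hand side is integral over $\OO_\eta$. The ring $\OO_\eta[\tilde g^{1/p}]$ is integrally closed, because $Z(dG)$ is finite. Hence $u_\nu\in\OO_\eta$. For $C=l_\infty$, the same argument applies to $x^pf/f_0$, and gives $xu_\nu\in\OO_\eta$. So the $u_\nu$ are regular on $\Pt$ and vanish on $l_\infty$. Therefore $f=0$.
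\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allp}\,(2)]
We choose $s$ so that Lemma~\ref{lem:cofactors} holds, and Lemma~\ref{lem:degree} holds for all $\xi$ over $s$. Fix a root $x_1$ of $x^p-x+s\lambda_1$. Both $(x_1,y_1)$ and $(x_1+1,y_1)$ are reduced points of $Z(dG)$. By Lemma~\ref{lem:cofactor}\,(2),
$$
\Delta\;\mapsto\;\frac{t_\Delta(x_1+1,y_1)-t_\Delta(x_1,y_1)}{R'(y_1)}
$$
induces a homomorphism on $S_G/S_G^0$. Its value is $j$ if $t_\Delta/R=j\tau_\xi$, and is $0$ for the other elements of $\TT_s$. So it is not identically zero, but by Lemma~\ref{lem:degree} it vanishes on all splitting curves of degree $<\gamma$.
\end{proof}

\subsection{An upper bound on $\UU_{p,b}$.}

\begin{proof}[Proof of Theorem~\ref{thm:allp}\,(3)]
We have $H^2=p$. By \cite[\S3.2]{Shimada}, the canonical class of $X_G$ is $\kappa H$ with $\kappa=b-b/p-3$, and $X_G$ is unirational with second Betti number $n(p-1)+1$. Noether's formula gives
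$$
12\chi(\OO_{X_G})=p\kappa^2+n(p-1)+3 .
$$

A divisor $F$ on $X_G$ determines an element $a_P\in\{0,\dots,p-1\}$ of the discriminant group $\Z/p\Z$ of the root lattice $A_{p-1}$ over each $P\in Z(dG)$. Put $d:=F\cdot H$. After adding exceptional curves to $F$, its projection to each $A_{p-1}\otimes\mathbb Q$ is zero or a fundamental weight, and then
$$
pF^2=d^2-\sum_P a_P(p-a_P).
$$
The mean of $i(p-i)$ over $i=1,\dots,p-1$ is $p(p+1)/6$. After replacing the class of $F$ by a suitable multiple prime to $p$, we may therefore assume that the last sum is at most $np(p+1)/6$. The Riemann--Roch theorem then gives
$$
2p\,\chi(\OO(F))\;\ge\;\Bigl(d-\frac{p\kappa}{2}\Bigr)^2-\frac{p^2\kappa^2+4np}{12}+\frac p2
\;>\;\Bigl(d-\frac{p\kappa}{2}\Bigr)^2-\frac{(p+1)^2b^2}{12}.
$$
Adding a multiple of $H$ to $F$, we can arrange that
$$
0\;\le\; d-\frac{p\kappa}{2}-\frac{(p+1)b}{\sqrt{12}}\;<\;p .
$$
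Then $\chi(\OO(F))>0$, so $F$ or $\kappa H-F$ is linearly equivalent to an effective divisor. Its direct image on $\Pt$ is an effective splitting divisor of degree $\le d$, which represents $\pm F$ in $S_G/S_G^0$. Since $p\kappa/2+p<(p-1)b/2$, the degree $d$ is less than the asserted bound.
\end{proof}

\end{document}
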